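\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\sf d}}
\def\D{{\sf D}}
\def\X{{\sf X}}
\def\M{{\sf M}}
\def\T{{\sf T}}
\def\W{{\sf W}}
\def\HK{{\sf H\!\!K}}
\def\Mea{{\mathcal M}_0}
\def\Wass{\mathscr P}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Cpl}{Cpl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sectional Curvature at Arbitrary Measures]{Sectional Curvature at Arbitrary Measures\\ in Hellinger-Kantorovich\\ and Kantorovich-Wasserstein Spaces}
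\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sectional curvature of the Hellinger-Kantorovich space over any Riemannian manifold at any finite measure, and likewise that of the Kantorovich-Wasserstein space. Curvature is defined by the fourth order expansion of the distance. Sturm had identified its twisted part for smooth densities on $\R^n$.

The formula holds for all compactly supported potentials whose gradients have a modulus of continuity $m$ with $\int_0^1m(\delta)^2\delta^{-2}d\delta<\infty$. On closed manifolds it covers any two independent geodesics passing through the measure. In dimension at least two the integral condition is optimal: whenever it fails, there are two geodesics of this regularity, starting from one measure, whose sectional curvature does not exist.
\end{abstract}

\tableofcontents

\section{Introduction and summary of main results}

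Let $\M$ be a smooth connected Riemannian manifold without boundary, not necessarily complete. We study two spaces of measures on $\M$ and distinguish them by a parameter $\kappa$:
\begin{itemize}
\item $\kappa=1$: the finite measures $\Mea(\M)$ with the Hellinger-Kantorovich metric $\D=\HK$;
\item $\kappa=0$: the probability measures $\Wass_2(\M)$ with the Kantorovich-Wasserstein metric $\D=\W_2$.
\end{itemize}
A function $\varphi$ on $\M$ represents a tangent vector at $\mu$, with squared norm $\|\varphi\|_\mu^2=\int(|\nabla\varphi|^2+4\kappa\varphi^2)\,d\mu$, and generates a curve $\exp_\mu(t\varphi)$. If $\Lambda:=\|\varphi\|_\mu^2\|\psi\|_\mu^2-\langle\varphi,\psi\rangle_\mu^2$ is positive, Sturm \cite{Stu26} defines
\begin{equation}\label{def-sec}
\Sec_\mu(\varphi,\psi):=\lim\frac3{\Lambda s^2t^2}\Big[\|s\varphi-t\psi\|_\mu^2-\D^2\big(\exp_\mu(s\varphi),\exp_\mu(t\psi)\big)\Big],
\end{equation}
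where $s,t\searrow0$ with $s/t+t/s$ bounded. He splits this into a lifted part, which he computes for general $\M$ and $\mu$, and a nonnegative twisted part. He proves existence of the latter, and a formula for it, when $\M=\R^n$, $\mu$ has a density $\rho\in\C_c^\infty(\R^n)$, and $\varphi,\psi\in\C_c^\infty(\{\rho>0\})$. We remove the assumptions on $\M$ and $\mu$, and find the exact modulus of continuity that $\nabla\varphi$ and $\nabla\psi$ must have.

\medskip
\paragraph{\bf a} For every $\M$, every $\mu$ and all $\varphi,\psi\in\C^2_c(\M)$ with $\Lambda>0$, the limit \eqref{def-sec} exists and
\begin{equation}\label{main}
\Sec_\mu(\varphi,\psi)=\frac1\Lambda\int_\M\Big(\Sec^\M(\nabla\varphi,\nabla\psi)-\kappa\Big)\,|\nabla\varphi\wedge\nabla\psi|^2\,d\mu+\frac3\Lambda\,\E_\mu(\varphi,\psi).
\end{equation}
Here $|u\wedge u'|^2=|u|^2|u'|^2-\langle u,u'\rangle^2$, the integrand is $0$ where the gradients are parallel, and
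\begin{equation}\label{def-E}
\E_\mu(\varphi,\psi):=\inf_{\eta\in\C_b^1(\M)}\int_\M\Big[|F-\nabla\eta|^2+4\kappa\eta^2\Big]d\mu,\qquad F:=\frac12[\nabla\varphi,\nabla\psi].
\end{equation}
The measure may be singular. If $\M$ is complete, $\eta$ may be taken in $\C_c^\infty(\M)$.

\medskip
\paragraph{\bf b} Second derivatives are not needed. Suppose that $\nabla\varphi$ and $\nabla\psi$ have a concave modulus of continuity $m$ with
\begin{equation}\label{dini}
\int_0^1\frac{m(\delta)^2}{\delta^2}\,d\delta<\infty .
\end{equation}
Then \eqref{main} still holds, with $\E_\mu$ defined as a limit along mollifications (Theorem \ref{thm-main}). This includes the classes $\C^{1,\alpha}$ for all $\alpha>1/2$.

\medskip
\paragraph{\bf c} As a consequence, the sectional curvature exists, and is given by \eqref{main}, for \emph{any} two independent geodesics that have $\mu$ as an interior point (Corollary \ref{cor-through}). This holds for $\HK$ on manifolds of bounded geometry, such as $\R^n$ and closed manifolds, and for $\W_2$ on closed manifolds.

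\medskip
\paragraph{\bf d} For geodesics that only start at $\mu$, the same statement is false, and \eqref{dini} is the exact threshold. Let $\dim\M\ge2$ and let $m$ be any modulus that violates \eqref{dini}. Then there are $\mu$ and $\varphi,\psi\in\C_c^{1,m}(\M)$, both generating geodesics, for which the limit \eqref{def-sec} does not exist, not even in $[-\infty,\infty]$ along $s=t$ (Theorem \ref{thm-sharp}). In particular the result fails in $\C^{1,1/2}$.

\medskip
\paragraph{\bf e} At the volume measure of any closed $n$-manifold, the rescaled Ricci curvature of \cite{Stu26} converges for all $s>1+\frac n2$ (Corollary \ref{cor-ric}). For the torus, \cite{Stu26} proves convergence for $s>2+\frac n2$ and expects the larger range.

\medskip
\paragraph{\bf f} The proof in \cite{Stu26} expands the optimal map in $t$, which requires regularity theory. We expand the cost function instead. Up to terms which integrate to the same value against all couplings, the cost of moving $\exp_\mu(s\varphi)$ to $\exp_\mu(t\psi)$ is that of moving $\exp_\mu(st\,G)$ to $\mu$, for a single continuous vector field $G$. The fourth order problem thereby becomes a first order problem, which duality solves at every measure.

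\medskip
\paragraph{\bf g} For $\kappa=0$, the right-hand side of \eqref{main} goes back to Otto \cite{Ot01} and Lott \cite{Lot08}. Gigli \cite{Gig12} constructed the curvature tensor of $\Wass_2(\M)$ at arbitrary measures by means of covariant derivatives. What is proved here is that this expression governs the distance. For $\kappa=1$, the formal submersion picture is described in \cite{GV18}. Gomes, Rodrigues and San Martin \cite{GRS26} recently verified the metric expansion on $\Wass_2(\mathbb S^1)$ and traced the curvature there to rotations of the circle. Our counterexample exploits this mechanism at infinitely many scales.

The first order step extends results on $\Wass_2(\R^n)$ due to Aussedat \cite{Aus25,Aus26}. The construction of $G$ is the paraproduct form of Young's integral \cite{You36,GIP15}. The regularity of geodesics at interior times is known for $\W_2$ \cite{BB07} and for $\HK$ on $\R^n$ \cite{LMS23}; we include the version we need.

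\medskip
\paragraph{\bf h} The optimality in {\bf d} refers to the class of all measures. We do not determine the threshold for geodesics starting from a fixed smooth density, which may be lower. We also do not treat directions that split mass; these do not occur in {\bf c}.

\section{Transport on the manifold and on its cone}

\subsection{Homogeneous objects}
For $\kappa=0$ put $\X=\M$ and $r\equiv1$. For $\kappa=1$ let $\X$ be the cone over $\M$, with points $z=(x,r)$, vertex $o$ and distance
$$\d^2(z,z')=r^2+r'^2-2rr'\cos\big(\d_\M(x,x')\wedge\pi\big).$$
Away from $o$ it is a Riemannian manifold with metric $r^2\mathsf g+dr^2$. We identify $\M$ with the slice $\{r=1\}$. Integrals against measures on $\M$ are taken over this slice.

For a function $f$ on $\M$ put $\hat f:=r^2f$. Functions of this form are called \emph{homogeneous}. Vector fields and maps on $\X$ are called homogeneous if they commute with the dilations $(x,r)\mapsto(x,\lambda r)$. Such fields vanish at $o$ and such maps fix $o$. For $\kappa=0$ every object counts as homogeneous. Bounds and supports of homogeneous objects refer to their restrictions to $\M$.

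Dilations preserve the Levi-Civita connection. Hence gradients, scalar products, covariant derivatives, flows and the maps $z\mapsto\exp_zG(z)$ formed from homogeneous objects are homogeneous. On the cone $\nabla\hat f=(\nabla f,2rf)$, so in both cases
$$|\nabla\hat f|^2=r^2\big(|\nabla f|^2+4\kappa f^2\big).$$

Let $\Cpl(\mu_0,\mu_1)$ be the set of finite measures $q$ on $\X\times\X$ with $\int\hat f(z)\,dq=\int f\,d\mu_0$ and $\int\hat f(z')\,dq=\int f\,d\mu_1$ for all Borel $f\ge0$. Then, see \cite{LMS18} for $\kappa=1$,
$$\D^2(\mu_0,\mu_1)=\inf\Big\{\int\d^2(z,z')\,dq:\ q\in\Cpl(\mu_0,\mu_1)\Big\}.$$
A homogeneous map $A$ acts on measures by $\int f\,d(A_\#\mu):=\int\hat f\circ A\,d\mu$. For a homogeneous field $G$ and a function $\varphi$ we put
$$\exp_\mu(G):=(\exp G)_\#\mu,\qquad\exp_\mu(\varphi):=\exp_\mu(\nabla\hat\varphi).$$
These are the exponential maps of \cite{Stu26}.

\begin{lemma}\label{lem-change}
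Let $A,B$ be continuous homogeneous maps with $r\circ A>0$ and $r\circ B>0$ on $\M$. Then
$$\D^2(A_\#\mu,B_\#\mu)=\inf\Big\{\int\d^2(Az,Bz')\,dq:\ q\in\Cpl(\mu,\mu)\Big\}\le\int\d^2(Ax,Bx)\,d\mu .$$
\end{lemma}

\begin{proof}
The map $A\times B$ sends $\Cpl(\mu,\mu)$ into $\Cpl(A_\#\mu,B_\#\mu)$. We show that it is onto. Write $Ax=(T(x),a(x))$, so that $A_\#\mu=T_*(a^2\mu)$, and let $(p_y)$ disintegrate $a^2\mu$ along $T$. Given a point $(y,\rho)\ne o$, draw $x$ from $p_y$ and put $z=(x,\rho/a(x))$; to $o$ assign $z=o$. Then $Az=(y,\rho)$, and the mean of $\hat f(z)$ is $\rho^2\int fa^{-2}dp_y$. Against the first marginal of any $q'\in\Cpl(A_\#\mu,B_\#\mu)$ this integrates to $\int f\,d\mu$. Treating the second variable in the same way, independently, yields a preimage of $q'$. For $\kappa=0$ read $a=\rho=1$. The inequality comes from the diagonal coupling.
\end{proof}

\subsection{Dual formulation}
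We write $\C^k_b$ for the $\C^k$ functions that are bounded together with their covariant derivatives up to order $k$. Let $\mathcal S$ be the set of $\xi\in\C^1_b([0,1]\times\M)$ with
\begin{equation}\label{HJ}
\partial_\tau\xi+\tfrac12|\nabla\xi|^2+2\kappa\xi^2\le0 .
\end{equation}

\begin{lemma}\label{lem-dual}
For $\xi\in\mathcal S$, $\tau<\tau'$ and $z,z'\in\X$,
\begin{equation}\label{two-point}
\hat\xi_{\tau'}(z')-\hat\xi_\tau(z)\le\frac{\d^2(z,z')}{2(\tau'-\tau)} .
\end{equation}
Moreover, $\frac12\D^2(\mu_0,\mu_1)=\sup_{\xi\in\mathcal S}\big[\int\xi_1\,d\mu_1-\int\xi_0\,d\mu_0\big]$.
\end{lemma}

\begin{proof}
Along a piecewise smooth curve, \eqref{HJ} gives $\frac d{d\tau}\hat\xi_\tau(\gamma_\tau)\le\frac12|\dot\gamma_\tau|^2$. This proves \eqref{two-point}, and hence that the supremum is at most $\frac12\D^2$.

On a complete separable length space the duality formula holds with the supremum taken over all $\xi\in\C^1([0,1];\mathrm{Lip}_b)$ that satisfy \eqref{HJ} with the local slope in place of $|\nabla\xi|$. See \cite[Thm.~8.12]{LMS18} for $\kappa=1$ and \cite[Prop.~2.10]{LS21} for $\kappa=0$. We apply this to the completion of $\M$ and restrict $\xi$ to $\M$.

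It remains to approximate such a $\xi$ uniformly by elements of $\mathcal S$. The left-hand side of \eqref{HJ} is convex in $\xi$, and is at most $-1/8$ for the function $-\tau/4$. Passing to a convex combination, we may assume that it is at most $-c<0$. Take a locally finite partition of unity $(\chi_i)$ with compact supports in charts, and let $\xi^i$ be the mollification of $\xi$ in the space variable of the $i$-th chart. If the scales are small enough, Jensen's inequality shows that $\xi^i$ satisfies \eqref{HJ} on the support of $\chi_i$ with right-hand side $-c/2$. We can also make $\sum_i|\xi^i-\xi|(\chi_i+|\nabla\chi_i|)$ uniformly as small as we wish. By convexity again, $\sum_i\chi_i\xi^i$ then belongs to $\mathcal S$.
\end{proof}

\subsection{The initial speed along a vector field}
Consider the Hilbert space of homogeneous fields with norm $\|G\|_\mu^2=\int|G|^2d\mu$. Let $\Pi_\mu$ be the orthogonal projection onto the closure of $\{\nabla\hat\eta:\eta\in\C^1_b(\M)\}$.

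We say that $\M$ has \emph{bounded geometry} if its injectivity radius is positive and the curvature tensor and all its covariant derivatives are bounded.

\begin{proposition}\label{prop-speed}
Let $G$ be a bounded continuous homogeneous field. Assume that $G$ has compact support or that $\M$ has bounded geometry. Then for every $\mu$,
$$\lim_{\eps\searrow0}\frac1\eps\,\D\big(\mu,\exp_\mu(\eps G)\big)=\|\Pi_\mu G\|_\mu .$$
\end{proposition}

\begin{proof}
Put $\mu_\eps=\exp_\mu(\eps G)$.

{\it (i) The lower bound.} Fix $\eta\in\C^1_b(\M)$ and define
$$f_\eps(x):=\sup_{z'\in\X}\Big[\eps\hat\eta(z')-\tfrac12\d^2(x,z')\Big].$$
We have $|\hat\eta(z')-\hat\eta(x)|\le C\d(1+\d)$ with $\d=\d(x,z')$. So for small $\eps$ only points with $\d\le C\eps$ matter, and $\eps^{-2}(f_\eps-\eps\eta)\to\frac12|\nabla\hat\eta|^2$ boundedly on $\M$. By homogeneity, $\eps\hat\eta(z')-\hat f_\eps(z)\le\frac12\d^2(z,z')$ on $\X\times\X$; at $z=o$ this holds once $\eps|\eta|\le\frac12$. Integrating against a coupling and using dominated convergence,
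$$\tfrac12\D^2(\mu,\mu_\eps)\ge\eps\int\eta\,d\mu_\eps-\int f_\eps\,d\mu=\eps^2\Big[\langle G,\nabla\hat\eta\rangle_\mu-\tfrac12\|\nabla\hat\eta\|^2_\mu\Big]+o(\eps^2).$$
The supremum of the bracket over $\eta$ is $\frac12\|\Pi_\mu G\|_\mu^2$.

{\it (ii) The upper bound.} Let $H$ be a smooth homogeneous field with compact support, $\Theta_\tau$ its flow and $\nu_\tau=(\Theta_\tau)_\#\mu$. Since $\nabla H$ is bounded, $|d\Theta_\tau|\le e^{C\tau}$. For $\eta\in\C_b^1(\M)$, the function $\hat\eta\circ\Theta_\tau$ is homogeneous with restriction in $\C_b^1(\M)$. Its gradient thus lies in the range of $\Pi_\mu$, and
$$\frac d{d\tau}\int\eta\,d\nu_\tau=\big\langle\nabla(\hat\eta\circ\Theta_\tau),H\big\rangle_\mu\le e^{C\tau}\,\|\Pi_\mu H\|_\mu\,\|\eta\|_{\nu_\tau}.$$
For $\xi\in\mathcal S$ and $\tau\in[0,1]$ it follows that
$$\frac d{d\tau}\int\xi_\tau\,d\nu_{\eps\tau}\le-\tfrac12\|\xi_\tau\|^2_{\nu_{\eps\tau}}+\eps e^{C\eps}\|\Pi_\mu H\|_\mu\|\xi_\tau\|_{\nu_{\eps\tau}}\le\tfrac12\eps^2e^{2C\eps}\|\Pi_\mu H\|^2_\mu .$$
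Lemma \ref{lem-dual} gives $\D(\mu,\nu_\eps)\le\eps e^{C\eps}\|\Pi_\mu H\|_\mu$. The diagonal coupling gives $\D(\nu_\eps,\mu_\eps)\le\eps\|G-H\|_\mu+o(\eps)$. Now let $\|G-H\|_\mu\to0$.
\end{proof}

\section{Sectional curvature at an arbitrary measure}

\subsection{Admissible directions and the main theorem}
A \emph{modulus} is a continuous, concave, nondecreasing function $m\not\equiv0$ on $[0,1]$ with $m(0)=0$. Put $m_j:=m(2^{-j})$. Condition \eqref{dini} is equivalent to $\sum_j2^jm_j^2<\infty$, and it implies $m(\delta)=o(\sqrt\delta)$.

Let $\C_b^{1,m}(\M)$ consist of those $\varphi\in\C^1_b(\M)$ with $|\nabla\varphi(x)-\nabla\varphi(y)|\le Cm(\d_\M(x,y))$ for nearby $x,y$, the gradients being compared by parallel transport. The subscript $c$ indicates compact support. We call $\varphi,\psi$ \emph{admissible} if, for some $m$ satisfying \eqref{dini},
\begin{itemize}
\item either $\varphi,\psi\in\C_c^{1,m}(\M)$,
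\item or $\M$ has bounded geometry and $\varphi,\psi\in\C_b^{1,m}(\M)$.
\end{itemize}
Let $K$ be a compact neighborhood of the supports in the first case, and $K=\M$ in the second. All local estimates below are uniform near $\tilde K:=\{z:x\in K,\ \frac12\le r\le1\}$.

Use a finite, respectively uniform, partition of unity and mollify in charts at a scale proportional to $2^{-j}$. This gives $\varphi_j\in\C_b^\infty(\M)$ with
\begin{equation}\label{moll}
|\varphi_j-\varphi|+|\nabla\varphi_j-\nabla\varphi|\le Cm_j,\qquad|\nabla^2\varphi_j|\le C2^jm_j,
\end{equation}
and similarly $\psi_j$. In the first case their supports lie in a fixed compact subset of the interior of $K$. From now on we write
$$v=\nabla\hat\varphi,\quad w=\nabla\hat\psi,\quad v_j=\nabla\hat\varphi_j,\quad w_j=\nabla\hat\psi_j .$$

\begin{theorem}\label{thm-main}
Let $\mu$ be arbitrary and let $\varphi,\psi$ be admissible with $\Lambda>0$. Then the limits \eqref{def-sec} and
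$$\E_\mu(\varphi,\psi):=\lim_{j\to\infty}\E_\mu(\varphi_j,\psi_j)$$
exist and are finite, and they satisfy \eqref{main}.

If $\varphi,\psi\in\C^2_b$, or if they have Lipschitz gradients and $\mu\ll\vol$, then $\E_\mu(\varphi,\psi)$ is given by \eqref{def-E}.
\end{theorem}

In particular, $\E_\mu(\varphi,\psi)$ does not depend on the mollification. The proof occupies the next three subsections.

\subsection{The lifted part}
For $z\in\tilde K$ and small $h,u,u'\in\T_z\X$, let $z'=\exp_zh$ and let $P$ be the parallel transport along this geodesic. Define
\begin{equation}\label{def-R}
R_z(h,u,u'):=\d^2\big(\exp_zu,\exp_{z'}Pu'\big)-|h+u'-u|^2 .
\end{equation}

\begin{lemma}\label{lem-R}
With $\varrho=|h|+|u|+|u'|$ we have $R_z=O(\varrho^4)$, and the first derivatives of $R_z$ are $O(\varrho^3)$. Moreover, in the limit used in \eqref{def-sec},
\begin{multline}\label{lifted}
\frac3{s^2t^2}\Big[\|s\varphi-t\psi\|^2_\mu-\int\d^2\big(\exp_x(sv),\exp_x(tw)\big)\,d\mu\Big]\\
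\longrightarrow\int\big(\Sec^\M(\nabla\varphi,\nabla\psi)-\kappa\big)|\nabla\varphi\wedge\nabla\psi|^2d\mu .
\end{multline}
\end{lemma}

\begin{proof}
In normal coordinates at $z$ the metric is Euclidean up to $O(\varrho^2)$ and the Christoffel symbols are $O(\varrho)$. So the two points in \eqref{def-R} have coordinates $u$ and $h+u'+O(\varrho^3)$, and $R_z=O(\varrho^4)$. Since $R_z$ is smooth, Taylor's formula gives the bound on its derivatives.

The convergence \eqref{lifted} is obtained as in \cite{Stu26}. One integrates the classical expansion
$$R_z(0,u,u')=-\tfrac13\Sec^\X(u,u')\,|u\wedge u'|^2+O(\varrho^5)$$
with $u=sv$, $u'=tw$. On $\M$ we have $\Sec^\X(v,w)|v\wedge w|^2=(\Sec^\M(\nabla\varphi,\nabla\psi)-\kappa)|\nabla\varphi\wedge\nabla\psi|^2$. For the cone this is the warped product formula \cite[Ch.~7, Prop.~42]{ON83}.
\end{proof}

\subsection{The bracket of two rough gradients}
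Suppose first that $\varphi,\psi\in\C_b^2$. On the cone, $[v,w]=([\nabla\varphi,\nabla\psi],0)$, because the radial component is the antisymmetrization of $2r\langle\nabla\varphi,\nabla\psi\rangle+4r\varphi\psi$. Since $v$ and $w$ are gradients, $\nabla_vw=\frac12[v,w]+\frac12\nabla\langle v,w\rangle$. Therefore the quantity \eqref{def-E} equals
\begin{equation}\label{E-proj}
\E_\mu(\varphi,\psi)=\|(1-\Pi_\mu)\nabla_vw\|_\mu^2=\|(1-\Pi_\mu)\nabla_wv\|^2_\mu .
\end{equation}
For admissible $\varphi,\psi$ the field $\nabla_vw$ need not exist. The next lemma shows that it does exist modulo gradients.

Given $z\in\tilde K$ and $z'=\exp_zh$, we identify the tangent spaces along the connecting geodesic by parallel transport. We write $\Delta f:=f(z')-f(z)$ for functions and fields.

\begin{lemma}\label{lem-G}
There are a bounded, uniformly continuous homogeneous field $G$ and a bounded continuous function $b$, vanishing wherever all $\varphi_j,\psi_j$ vanish identically nearby, such that
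\begin{enumerate}[\rm (i)]
\item $\E_\mu(\varphi_j,\psi_j)\to\|(1-\Pi_\mu)G\|_\mu^2$ for every $\mu$;
\item $\langle v(z),\Delta w\rangle=\Delta\hat b+\langle G(z),h\rangle+o(|h|)$ as $h\to0$, uniformly in $z\in\tilde K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$\hat b_j:=\sum_{i<j}\langle v_i,w_{i+1}-w_i\rangle,\qquad G_j:=\nabla_{v_j}w_j-\nabla\hat b_j .$$
By symmetry of the Hessians and \eqref{moll},
$$G_{j+1}-G_j=\nabla_{v_{j+1}-v_j}w_{j+1}-\nabla_{w_{j+1}-w_j}v_j=O(2^jm_j^2).$$
By \eqref{dini}, $G_j$ converges uniformly to a field $G$. As $b_j\in\C^1_b$, (i) follows from \eqref{E-proj}.

Next, $\hat b_j-\langle v,w_j-w_0\rangle=\sum_{i<j}\langle v_i-v,w_{i+1}-w_i\rangle$. The terms of this sum are $O(m_i^2)$, and $\sum_{i\ge j}m_i^2\le2^{-j}\sum_{i\ge j}2^im_i^2=o(2^{-j})$. So $b_j$ converges uniformly to a function $b$, and
\begin{equation}\label{tail}
\hat b-\hat b_j=\langle v,w-w_j\rangle+o(2^{-j}).
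\end{equation}

Choose $j$ with $2^{-j-1}<|h|\le2^{-j}$, so that $m_j^2=o(|h|)$. Let $\gamma_\tau=\exp_z(\tau h)$. Then $|v(z)-v_j(\gamma_\tau)|\le Cm_j$ and $|\nabla_{\dot\gamma}w_j|\le Cm_j$. Hence
\begin{align*}
\langle v(z),\Delta w_j\rangle&=\int_0^1\langle v_j,\nabla_{\dot\gamma}w_j\rangle\,d\tau+O(m_j^2)=\int_0^1\langle\nabla\hat b_j+G_j,\dot\gamma\rangle\,d\tau+O(m_j^2)\\
&=\Delta\hat b_j+\langle G(z),h\rangle+o(|h|).
\end{align*}
On the other hand, by \eqref{tail},
$$\langle v(z),\Delta(w-w_j)\rangle=\Delta\langle v,w-w_j\rangle+O(m_j^2)=\Delta(\hat b-\hat b_j)+o(|h|).$$
The sum of the two identities is (ii).
\end{proof}

\subsection{The twisted part}
Fix $L$ and let $s/t+t/s\le L$. Consider the homogeneous maps and the homogeneous function
$$A=\exp(sv),\quad B=\exp(tw),\quad E=\exp(st\,G),\quad\hat k=2t\hat\psi-2s\hat\varphi+t^2|w|^2-2st\,\hat b .$$

\begin{proposition}\label{prop-cost}
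For all $z,z'\in\X$,
\begin{equation}\label{cost}
\d^2(Az,Bz')=\d^2(Az,Bz)+\hat k(z')-\hat k(z)+\d^2(Ez,z')-s^2t^2|G(z)|^2+e(z,z'),
\end{equation}
where
$$|e(z,z')|\le\omega(t)\big[\d^2(z,z')+t^4(r^2+r'^2)\big]$$
with a function $\omega$ that tends to $0$ as $t\to0$.
\end{proposition}

\begin{proof}
By homogeneity we may assume $\max(r,r')=1$. Write $\d=\d(z,z')$.

{\it (i) Distant points.} Let $\d\ge t^{1/3}$. The maps $A,B,E$ move $z$ and $z'$ by $O(t)$, and $\hat k=O(t)$. Thus $|e|\le Ct(1+\d)\le Ct^{1/3}\d^2$.

{\it (ii) Nearby points.} Let $\d<t^{1/3}$ with $t$ small. If $x\notin K$, both points lie outside all supports and $e=0$. So let $z\in\tilde K$ and $z'=\exp_zh$ with $|h|=\d$. We write $\approx$ for equality up to an error $o(1)(|h|^2+t^4)$, uniformly as $t\to0$. Let $v,w,G$ be evaluated at $z$, and let $w'=w+\Delta w$.

By Lemma \ref{lem-R},
$$R_z(h,sv,tw')-R_z(0,sv,tw)=O\Big((|h|+t)^3\big(|h|+t\,m(|h|)\big)\Big)\approx0 .$$
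Consequently,
\begin{align*}
\d^2(Az,Bz')-\d^2(Az,Bz)&\approx|h+tw'-sv|^2-|tw-sv|^2\\
&=|h|^2+2t\langle w',h\rangle-2s\langle v,h\rangle+t^2\Delta|w|^2-2st\langle v,\Delta w\rangle .
\end{align*}
Now $\langle v,h\rangle-\Delta\hat\varphi$ and $\langle w',h\rangle-\Delta\hat\psi$ are $O(|h|\,m(|h|))=o(|h|^{3/2})$, and $t|h|^{3/2}\le t^4+|h|^2$. For the last term we use Lemma \ref{lem-G}(ii) and $t^2|h|\le t^4+|h|^2$. We obtain
$$\d^2(Az,Bz')-\d^2(Az,Bz)\approx|h|^2-2st\langle G,h\rangle+\Delta\hat k .$$
Finally, $\d^2(Ez,z')=|h-st\,G|^2+R_z(h,st\,G,0)\approx|h-st\,G|^2$. Together these give $e\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Integrate \eqref{cost} against $q\in\Cpl(\mu,\mu)$. The two terms with $\hat k$ cancel. The functions $\d^2(Az,Bz)$ and $|G(z)|^2$ are homogeneous, so their integrals are $I:=\int\d^2(Ax,Bx)\,d\mu$ and $\|G\|_\mu^2$. Also $\d^2(z,z')\le2\d^2(Ez,z')+Ct^4r^2$. Hence, uniformly in $q$,
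$$\int\d^2(Az,Bz')\,dq=I-s^2t^2\|G\|_\mu^2+(1+o(1))\int\d^2(Ez,z')\,dq+o(t^4).$$
Take the infimum over $q$ and apply Lemma \ref{lem-change} on both sides. By Proposition \ref{prop-speed},
\begin{align*}
\D^2\big(\exp_\mu(s\varphi),\exp_\mu(t\psi)\big)&=I-s^2t^2\|G\|^2_\mu+(1+o(1))\,\D^2\big(\exp_\mu(st\,G),\mu\big)+o(t^4)\\
&=I-s^2t^2\,\|(1-\Pi_\mu)G\|_\mu^2+o(t^4).
\end{align*}
Together with \eqref{lifted} and Lemma \ref{lem-G}(i), this proves \eqref{main}.

Under either of the additional assumptions, $[\nabla\varphi_j,\nabla\psi_j]\to[\nabla\varphi,\nabla\psi]$ boundedly and $\mu$-almost everywhere. The infimum \eqref{def-E} is continuous in $F\in L^2(\mu)$, which proves the last assertion.
\end{proof}

\subsection{Some particular cases}
If $\mu$ has finite support, then $\E_\mu=0$, since the value and the gradient of $\eta$ can be prescribed at finitely many points. On submanifolds, including $\M$ itself when it is closed, the infimum can be evaluated.

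\begin{corollary}\label{cor-sub}
Let $\mu$ have a smooth positive density on a closed connected submanifold $N\subset\M$, and let $\varphi,\psi\in\C_c^\infty(\M)$. Write the part of $F$ tangent to $N$ as $F^\top=F_0+\nabla^Nf$ with $\dv_\mu F_0=0$. Then
$$\E_\mu(\varphi,\psi)=\int|F_0|^2d\mu+4\kappa\int\Big|\big(-\Delta_\mu(4-\Delta_\mu)\big)^{-1/2}\dv_\mu F^\top\Big|^2d\mu ,$$
where $\dv_\mu$ and $\Delta_\mu$ are the weighted divergence and Laplacian of $N$.
\end{corollary}

\begin{proof}
The normal derivative of $\eta$ along $N$ is free, so the normal part of $F$ drops out. The field $F_0$ is orthogonal to all gradients on $N$. Expand $f$ and $\eta$ in eigenfunctions of $-\Delta_\mu$. An eigenvalue $\lambda>0$ contributes $\min_{\eta_\lambda}[\lambda(f_\lambda-\eta_\lambda)^2+4\kappa\eta_\lambda^2]=\frac{4\kappa\lambda}{4+\lambda}f_\lambda^2$, and $\dv_\mu F^\top=\Delta_\mu f$.
\end{proof}

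\begin{remark}
The spectral expression for the twisted part in \cite[\S5.3]{Stu26} contains only the second summand. It is derived by treating $F$ as a gradient, and the first summand has to be added otherwise. The variational formula given there is not affected.
\end{remark}

\begin{corollary}\label{cor-ric}
Let $\M$ be closed of dimension $n$ and let $\mu$ be its normalized volume. Let $(e_\ell)$ be an orthonormal eigenbasis of the Laplacian with eigenvalues $\lambda_\ell$, the constant function being omitted if $\kappa=0$. Then $\sup_{\ell\ne k}|\Sec_\mu(e_k,e_\ell)|<\infty$ for each $k$. Hence the series defining the rescaled Ricci curvature,
$$\sum_{\ell\ne k}(4\kappa+\lambda_k)^{1-s}(4\kappa+\lambda_\ell)^{1-s}\,\Sec_\mu(e_k,e_\ell),$$
converges absolutely for $\operatorname{Re}s>1+\frac n2$.
\end{corollary}

\begin{proof}
Here $\Lambda=\|e_k\|_\mu^2\|e_\ell\|_\mu^2$. By the last expression in \eqref{E-proj}, $\E_\mu(e_k,e_\ell)\le C\|e_k\|^2_{\C^2}\|e_\ell\|_\mu^2$. The integral in \eqref{main} obeys the same bound. Convergence follows from Weyl's law.
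\end{proof}

\section{Geodesics passing through a measure}

In this section $\M$ has bounded geometry if $\kappa=1$, and is closed if $\kappa=0$. We use the following representation, see \cite[Thm.~8.6]{LMS18} and \cite[Cor.~7.22]{Vil09}. For every geodesic $(\mu_\tau)_{\tau\in[0,1]}$ there is a probability measure $\mathbf P$ on the constant speed minimizing geodesics $\gamma:[0,1]\to\X$ with
$$\int f\,d\mu_\tau=\int\hat f(\gamma_\tau)\,d\mathbf P,\qquad\D^2(\mu_0,\mu_1)=\int|\dot\gamma|^2d\mathbf P .$$

\begin{proposition}\label{prop-interior}
Let $(\mu_\tau)$ be a geodesic and $\mu=\mu_{\tau_0}$ an interior point. Then there is $\varphi\in\C^1_b(\M)$ with Lipschitz gradient such that $\mu_{\tau_0+\tau}=\exp_\mu(\tau\varphi)$ for all small $|\tau|$.
\end{proposition}

\begin{proof}
After restriction and reparametrization, $\tau_0=\frac12$.

{\it (i) Calibrated geodesics.} Let $\xi^n\in\mathcal S$ be a maximizing sequence in Lemma \ref{lem-dual}. By \eqref{two-point}, the functions $\frac12|\dot\gamma|^2-\hat\xi^n_1(\gamma_1)+\hat\xi_0^n(\gamma_0)$ are nonnegative. They tend to $0$ in $L^1(\mathbf P)$, and thus $\mathbf P$-almost everywhere along a subsequence. Call a geodesic $\gamma$ \emph{good} if this convergence holds. Dilations of good geodesics are good. Applying \eqref{two-point} on subintervals, we get for good $\gamma$ and $\tau<\tau'$
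\begin{equation}\label{calib}
\hat\xi^n_{\tau'}(\gamma_{\tau'})-\hat\xi^n_\tau(\gamma_\tau)\to\tfrac12(\tau'-\tau)|\dot\gamma|^2 .
\end{equation}

{\it (ii) Bounds.} Let $\kappa=1$. The inequality $\partial_\tau\xi\le-2\xi^2$ on $[0,1]$ forces $-\frac1{2(1-\tau)}\le\xi_\tau\le\frac1{2\tau}$. So $|\xi^n_\tau|\le2$ for $\tau\in[\frac14,\frac34]$. With $r=r(\gamma_{1/2})$, \eqref{calib} at the times $\frac12\pm\delta$ yields
$$\delta|\dot\gamma|^2\le4(r+\delta|\dot\gamma|)^2\le8r^2+8\delta^2|\dot\gamma|^2 .$$
For $\delta=\frac1{16}$ this gives $|\dot\gamma|\le16r$. In particular, a good geodesic with midpoint $o$ is constant and carries no mass.

For $\kappa=0$, speeds are at most the diameter of $\M$. We add constants to the $\xi^n$ so that $\xi^n_{1/2}$ vanishes at the midpoint of one good geodesic. Then \eqref{two-point} and \eqref{calib} for that geodesic bound $\xi^n_{1/2}$ uniformly.

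In both cases $f:=\limsup_n\xi^n_{1/2}$ is a bounded function on $\M$.

{\it (iii) Two-sided barriers.} Let $\gamma$ be good with $p=\gamma_{1/2}\in\M$, and put $p_\pm=\gamma_{1/2\pm\delta}$. By \eqref{two-point} and \eqref{calib}, for all $z\in\X$,
$$-\frac{\d^2(z,p_+)-\d^2(p,p_+)}{2\delta}\le\hat f(z)-\hat f(p)\le\frac{\d^2(z,p_-)-\d^2(p,p_-)}{2\delta}.$$
By (ii) we can fix $\delta>0$, independent of $\gamma$, so that both barriers have uniformly bounded Hessians on a ball of fixed radius about $p$. Both vanish at $p$ and have gradient $\dot\gamma_{1/2}$ there. So $f$ is differentiable at $p$, and $\dot\gamma_{1/2}=\nabla\hat f(p)$. In each chart of a uniform atlas,
$$|f(y)-f(p)-df_p(y-p)|\le C|y-p|^2\qquad\text{for all $y$ near $p$.}$$

{\it (iv) Extension.} Let $S$ be the set of these points $p$. For nearby $p,p'\in S$, compare the two expansions at $y=p'$ and at $y=p'+u$ with $|u|=|p-p'|$. This gives $|df_p-df_{p'}|\le C|p-p'|$. These two estimates are the hypotheses of Whitney's theorem \cite[Ch.~VI, Thm.~4]{Ste70}. It extends the bounded jet $(f,df)|_S$, in each chart, to a $\C^{1,1}$ function with controlled norm. A uniform partition of unity glues these to a function $\varphi$ with the same jet on $S$.

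By homogeneity, every good $\gamma$ satisfies $\gamma_{1/2+\tau}=\exp(\tau\nabla\hat\varphi)(\gamma_{1/2})$ for $|\tau|\le\delta$. Integrating against $\mathbf P$ proves the claim.
\end{proof}

\begin{corollary}\label{cor-through}
Any two geodesics with a common interior point $\mu$ are generated near $\mu$ by admissible potentials. If they are independent, that is $\Lambda>0$, their sectional curvature exists, is finite, and is given by \eqref{main}.
\end{corollary}

\begin{proof}
The modulus $m(\delta)=\delta$ satisfies \eqref{dini}. Apply Proposition \ref{prop-interior} and Theorem \ref{thm-main}.
\end{proof}

\section{Optimality of the integral condition}

Throughout this section, $m$ is a modulus that violates \eqref{dini}.

\subsection{A lacunary sequence}
The following selection of scales is a standard device, usually attributed to Oskolkov.

\begin{lemma}\label{lem-lac}
There are positive integers $\lambda_k$ with $\lambda_{k+1}\ge2\lambda_k$ such that the numbers $c_k:=m(1/\lambda_k)$ satisfy
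$$\sum_kc_k<\infty,\qquad\sum_kc_k\min(1,\lambda_k\delta)\le4m(\delta)\quad(0<\delta\le1),\qquad\sum_k\lambda_kc_k^2=\infty .$$
\end{lemma}

\begin{proof}
The sequence $m_j$ decreases to $0$. The sequence $2^jm_j$ is nondecreasing by concavity, and unbounded since $\sum2^jm_j^2=\infty$. Put $j_0=0$, and let $j_{k+1}$ be the least $j>j_k$ with
$$m_j\le\tfrac12m_{j_k}\quad\text{and}\quad2^jm_j\ge2\cdot2^{j_k}m_{j_k}.$$
Put $\lambda_k=2^{j_k}$. Then $c_k$ decreases and $\lambda_kc_k$ increases at least geometrically. Moreover, $c_k\le m(\delta)$ if $\lambda_k\delta>1$, and $\lambda_kc_k\delta\le m(\delta)$ otherwise. This proves the first two claims.

By monotonicity, one of the two displayed conditions fails on the whole range $j_k\le j<j_{k+1}$. If it is the first, then $m_j\le4c_{k+1}$ on this range, because $m_{i}\le2m_{i+1}$. The sum of $2^jm_j^2$ over the range is then at most $16\lambda_{k+1}c_{k+1}^2$. If it is the second, this sum is at most $8\lambda_kc_k^2$. The last claim follows.
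\end{proof}

\subsection{Geodesics without sectional curvature}

\begin{theorem}\label{thm-sharp}
Let $\dim\M\ge2$ and $\kappa\in\{0,1\}$. There are a probability measure $\mu$ and $\varphi,\psi\in\C_c^{1,m}(\M)$ with $\Lambda>0$ such that
\begin{enumerate}[\rm (i)]
\item $\exp_\mu(t\varphi)$ and $\exp_\mu(t\psi)$ are minimizing geodesics for small $t\ge0$;
\item the quotient
$$Q(t):=t^{-4}\Big[t^2\|\varphi-\psi\|_\mu^2-\D^2\big(\exp_\mu(t\varphi),\exp_\mu(t\psi)\big)\Big]$$
stays bounded along one sequence $t\to0$ and tends to $+\infty$ along another.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it (i) The measure and the potentials.} Let $\Gamma$ be a small circle in a coordinate plane of a chart. Parametrize it by $\theta\in\R/2\pi\Z$ with constant speed $\ell$, and put $\mu=d\theta/2\pi$. Choose an orthonormal normal frame along $\Gamma$, with first vector $N$, and let $(\theta,y)$ be the associated tubular coordinates. Let $\chi(y)$ be smooth, supported in a small ball, and equal to $y_1$ near $0$. Given $a_k\in[0,c_k]$ and $\sigma_k=\pm1$, define
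$$\zeta(\theta):=\sum_ka_ke^{i\sigma_k\lambda_k\theta},\qquad\varphi+i\psi:=\sum_k\frac{a_k}{\lambda_k}\,e^{i\sigma_k\lambda_k\theta}\chi(\lambda_ky).$$
The $k$-th summand has $\C^1$ norm $O(c_k)$ and $\C^2$ norm $O(\lambda_kc_k)$. By Lemma \ref{lem-lac}, $\varphi,\psi\in\C_c^{1,m}(\M)$. Along $\Gamma$,
$$\varphi=\psi=0,\qquad\nabla\varphi+i\nabla\psi=\zeta N .$$
No two frequencies add up to zero, so $\int\zeta^2d\mu=0$ and $\Lambda=\frac14(\sum a_k^2)^2$. The quotient $Q=Q(\zeta,t)$ depends only on $\zeta$ and $t$. For fixed small $t$ it is continuous in $\zeta$ for the uniform norm, by Lemma \ref{lem-change} and the triangle inequality.

{\it (ii) The curves are geodesics.} Let $Y=\Gamma$ if $\kappa=0$, and let $Y$ be the cone over $\Gamma$ if $\kappa=1$. Along $\Gamma$ the field $v$ is bounded and normal to $Y$. Hence $\dist(\exp_x(tv),Y)=t|v(x)|$ for all $x\in\Gamma$ and small $t$. Put $\mu_t=\exp_\mu(t\varphi)$. Every $q\in\Cpl(\mu,\mu_t)$ has its first marginal on $Y$, and $\dist^2(\cdot,Y)$ is homogeneous. Therefore
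$$\D^2(\mu,\mu_t)\ge\int\dist^2(\cdot,Y)\,d\mu_t=t^2\|\varphi\|_\mu^2 .$$
The diagonal coupling gives $\D(\mu_s,\mu_t)\le|t-s|\,\|\varphi\|_\mu$. So $(\mu_t)$ is a minimizing geodesic, and the same argument applies to $\psi$.

{\it (iii) Finite sums.} Suppose that only finitely many $a_k$ are nonzero, and at least one. Then $\varphi,\psi$ are smooth, with parallel gradients along $\Gamma$. Theorem \ref{thm-main} gives $Q(\zeta,t)\to\E_\mu(\varphi,\psi)$ as $t\to0$. By symmetry of the Hessians,
$$\langle F,\partial_\theta\rangle=\tfrac12\operatorname{Im}(\bar\zeta\zeta')=\A(\zeta)+g'(\theta),\qquad\A(\zeta):=\tfrac12\sum_k\sigma_k\lambda_ka_k^2,$$
where
$$g(\theta)=\frac12\sum_{j\ne k}a_ja_k\,\frac{\sigma_k\lambda_k}{\sigma_k\lambda_k-\sigma_j\lambda_j}\,\sin\big((\sigma_k\lambda_k-\sigma_j\lambda_j)\theta\big).$$
By lacunarity the fractions are at most $2$ in absolute value, so $|g|\le(\sum c_k)^2$. The tangential part of $F-\nabla\eta$ has mean $\A(\zeta)/\ell$ for every $\eta$. We can also choose $\eta=g$ on $\Gamma$, with normal derivative equal to the normal part of $F$. Thus
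\begin{equation}\label{area}
\frac{\A(\zeta)^2}{\ell^2}\le\lim_{t\to0}Q(\zeta,t)\le\frac{\A(\zeta)^2}{\ell^2}+4\Big(\sum_kc_k\Big)^4 .
\end{equation}

{\it (iv) The choice of coefficients.} Every tail of $\sum\lambda_kc_k^2$ diverges. So we can give $\A$ any prescribed value by appending to a finite sum a finite block of terms that starts as late as we wish.

We construct finite sums $\zeta_1,\zeta_2,\dots$ in this way, with $\A(\zeta_n)=n$ for odd $n$ and $\A(\zeta_n)=0$ for even $n$. Once $\zeta_n$ is chosen, pick a small $t_n<1/n$ such that $Q(\zeta_n,t_n)$ is within $1$ of $\lim_{t\to0}Q(\zeta_n,t)$. Then require all later blocks to start so late that together they change $Q(\cdot,t_n)$ by at most $1$. This is possible by the continuity noted in step (i), since $\sum c_k<\infty$.

Let $\zeta$ be the resulting series. It is nonzero, so $\Lambda>0$. By \eqref{area}, $Q(\zeta,t_n)$ is bounded along even $n$ and tends to $+\infty$ along odd $n$.
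\end{proof}

\begin{remark}
If the curves are not required to be geodesics, \eqref{dini} is optimal even at the normalized volume of the flat torus $(\R/2\pi\Z)^n$, $n\ge1$. Take
$$\varphi+i\psi=\sum_k\frac{a_k}{i\sigma_k\lambda_k}\,e^{i\sigma_k\lambda_kx_1}.$$
Then $\varphi,\psi\in\C^{1,m}$ and $\nabla\varphi+i\nabla\psi=\zeta(x_1)\,\partial_1$. Steps (iii) and (iv) apply with $\theta=x_1$ and $\ell=1$, and show that the limit \eqref{def-sec} does not exist.
\end{remark}

\end{document}
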